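# Positive solutions in thin tubes: a short proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacard, Pacella and Sciunzi constructed positive solutions of $\Delta u+u^p=0$ in thin tubes around a compact submanifold, for all radii outside a set that is small to infinite order at $0$. We give a short proof of their theorem. After a simple rescaling of the test functions, the second variation is a strictly increasing function of the radius. Resonances can then be excluded by the min–max principle, with no eigenfunction estimates and no eigenvalue perturbation theory.

## 1. The theorem, and what is new

Let $\Lambda\subset\mathbb R^m$ be a smooth compact embedded submanifold without boundary, of dimension $1\le k\le m-1$. Put $n=m-k$. Let $p>1$, with $p<\frac{n+2}{n-2}$ if $n\ge3$. In the tube $B_\varepsilon(\Lambda)=\{x:\operatorname{dist}(x,\Lambda)<\varepsilon\}$ consider
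$$
-\Delta u=u^p,\quad u>0\quad\text{in }B_\varepsilon(\Lambda),\qquad u=0\quad\text{on }\partial B_\varepsilon(\Lambda).\tag{1}
$$

The same problem in the unit ball $B\subset\mathbb R^n$ has a unique solution $U$. It is radial, nondegenerate and of Morse index one [4, 6, 8]. Thus the first two Dirichlet eigenvalues of $L=-\Delta-pU^{p-1}$ on $B$ satisfy
$$
\mu_0<0<\mu_1 .
$$
By Hopf's lemma, $U(z)$ is comparable to $1-|z|^2$. Writing $U$ as a function of the radius, set
$$
\bar u_\varepsilon(x)=\varepsilon^{-\frac2{p-1}}\,U\big(\operatorname{dist}(x,\Lambda)/\varepsilon\big),\qquad
\Theta=(2\pi)^{-k}\omega_k\operatorname{vol}(\Lambda)\,|\mu_0|^{k/2},
$$
where $\omega_k$ is the volume of the unit ball of $\mathbb R^k$.

The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. The Morse index of a solution $u$ is the index of $\int(|\nabla v|^2-pu^{p-1}v^2)$ on $H^1_0(B_\varepsilon(\Lambda))$.

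**Theorem.** *There are constants $\bar\varepsilon,K>0$, a Borel set $\mathcal S\subset(0,\bar\varepsilon)$, and a classical solution $u_\varepsilon$ of (1) for each $\varepsilon\in\mathcal S$, such that:*

1. *$\|u_\varepsilon/\bar u_\varepsilon-1\|_{L^\infty}\le K\varepsilon$;*
2. *for every $\alpha\ge1$, $\operatorname{meas}\big((0,\varepsilon)\setminus\mathcal S\big)=o(\varepsilon^\alpha)$ as $\varepsilon\to0$;*
3. *the Morse index of $u_\varepsilon$ is $(\Theta+o(1))\,\varepsilon^{-k}$ as $\varepsilon\to0$ in $\mathcal S$.*

This contains the main theorem of Pacard, Pacella and Sciunzi [12, Theorem 1.1]. There, (2) is the same measure statement as item 2, while items 1 and 3 appear in the weaker forms "$\|u_\varepsilon/\bar u_\varepsilon\|_{L^\infty}\to1$" and "the Morse index tends to infinity".

### Previous work

Expanding annular domains were treated by Bartsch, Clapp, Grossi and Pacella [1]. For general $\Lambda$, the only proof I know is that of [12]. It follows the plan of Malchiodi–Montenegro [11] and Mahmoudi–Mazzeo–Pacard [10]: construct a very accurate approximate solution, discard the radii at which the linearized operator is almost singular, and apply the contraction principle. We keep this plan.

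The difficulty is in the second step. In [12], an a priori estimate first shows that eigenfunctions with small eigenvalue are almost products. This estimate is then combined with Kato's perturbation theory to bound the set-valued derivatives of the possibly multiple eigenvalues. The argument also needs bounds on the $\varepsilon$-derivative of the approximate solution, which comes from a nonlinear iteration in $\varepsilon$-dependent Hölder norms.

### What is new

We replace that analysis by one inequality, valid for every test function (Lemma 3).

On a fixed domain, the second variation is $q+\varepsilon^2h$ plus an error, where $q$ is the transverse part and $h\ge0$ is the tangential part. The derivative $2\varepsilon h$ is degenerate and cannot absorb the derivative of the error. Multiplying the form by a power of $\varepsilon$ does not help, because $q$ is indefinite. Instead, split $v=v_-+v_+$ according to the sign of $q$, evaluate the form at $v_-+\varepsilon v_+$, and divide by $\varepsilon$. The main part becomes
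$$
\varepsilon^{-1}q(v_-)+\varepsilon\,q(v_+)+\varepsilon\,h(v_-)+\varepsilon^3h(v_+).
$$
All four terms are nondecreasing in $\varepsilon$, and together they increase fast enough to absorb the error. Hence *every* eigenvalue of the rescaled form increases at a uniform rate.

We also replace the iteration by a Taylor polynomial in $\varepsilon$, for which the derivative bounds are immediate.

Obtaining monotone eigenvalues by dividing by a scalar parameter is a known device; see [2] for small divisor problems and [5] for a reduced system on a submanifold. The new point is to weight the two transverse components differently, which makes the device apply to the full linearized operator. Index asymptotics like item 3 were obtained for a Neumann problem in [9].

### Tools

No result of [12] is used. Apart from the facts about $U$ above, we use the min–max principle, linear elliptic theory [7], and two classical facts [3]:

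- The Dirichlet heat kernel of a Euclidean domain lies between $0$ and the Gaussian kernel.
- (Weyl's law.) The number of eigenvalues of $-\Delta_\Lambda$ below $\lambda$ is asymptotic to $(2\pi)^{-k}\omega_k\operatorname{vol}(\Lambda)\lambda^{k/2}$ as $\lambda\to\infty$.

Throughout, $\varepsilon\in(0,1)$ is small, and the constants $c,C>0$ do not depend on it.

## 2. A fixed domain

Let
$$
M=\{(y,z):\ y\in\Lambda,\ z\perp T_y\Lambda,\ |z|<1\},
$$
with the measure $dz\,dy$. Write $\|\cdot\|$ for the norm of $L^2(M)$, and $H=H^1_0(M)$. Radial functions on $B$, such as $U$, are also functions on $M$.

Let $\nabla_z$ be the gradient along the fibres. Let $\nabla_y$ be the horizontal gradient, defined by
$$
\langle\nabla_yv,y'\rangle=\tfrac{d}{ds}v(y(s),z(s))
$$
whenever $z(s)$ is parallel along $y(s)$ for the normal connection. For such a curve $z'=-S_zy'$, where $S_z$ is the shape operator, a symmetric endomorphism of $T_y\Lambda$.

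We identify $M$ with the dilated tube $\Omega_\varepsilon=\varepsilon^{-1}B_\varepsilon(\Lambda)$ through $(y,z)\mapsto y/\varepsilon+z$. The differential of this map is the identity on vertical vectors. It sends the horizontal vector over $y'$ to $\varepsilon^{-1}(I-\varepsilon S_z)y'\in T_y\Lambda$. So the Euclidean volume and gradient on $\Omega_\varepsilon$ are given by
$$
dx=\varepsilon^{-k}J_\varepsilon\,dz\,dy,\qquad
|\nabla v|^2=|\nabla_zv|^2+\varepsilon^2\langle G_\varepsilon\nabla_yv,\nabla_yv\rangle,\tag{2}
$$
where $J_\varepsilon=\det(I-\varepsilon S_z)$ and $G_\varepsilon=(I-\varepsilon S_z)^{-2}$.

Let $A_\varepsilon$ be the operator $-\Delta$ of $\Omega_\varepsilon$, viewed on $M$. By (2), its coefficients are smooth in $(\varepsilon,y,z)$, including at $\varepsilon=0$, and $A_0=-\Delta_z$.

The function $u(x)=\varepsilon^{-2/(p-1)}w(x/\varepsilon)$ solves (1) exactly when
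$$
A_\varepsilon w=w^p,\quad w>0\quad\text{in }M,\qquad w=0\quad\text{on }\partial M.\tag{3}
$$
In that case $u/\bar u_\varepsilon=w/U$, and the Morse index of $u$ is the index on $H$ of
$$
Q_{\varepsilon,w}(v)=\int_M\Big(|\nabla_zv|^2+\varepsilon^2\langle G_\varepsilon\nabla_yv,\nabla_yv\rangle-pw^{p-1}v^2\Big)J_\varepsilon .
$$

## 3. The approximate solution

**Lemma 1.** *There are $U_1,U_2,\ldots\in C^2(\overline M)$, with each $U_j/U$ bounded, such that for every $\ell$ the function $w_\varepsilon=U+\varepsilon U_1+\dots+\varepsilon^\ell U_\ell$ satisfies*
$$
\|A_\varepsilon w_\varepsilon-w_\varepsilon^p\|_\infty=O(\varepsilon^{\ell+1}).
$$

*Proof.* Fix $0<\gamma<\min(1,p-1)$, and let
$$
X=\{v\in C^{2,\gamma}(\overline B):v|_{\partial B}=0\},\qquad Y=C^{0,\gamma}(\overline B).
$$
By nondegeneracy and Schauder theory, $L:X\to Y$ is an isomorphism.

For $v\in X$, the quotient $v/(1-|z|^2)$ has Lipschitz norm at most $C\|v\|_X$. For $v=U$ it is also bounded below by a positive constant. Hence $v\mapsto v/U$ is bounded from $X$ to $Y$. Since $Y$ is a Banach algebra, the binomial series shows that $w\mapsto w^p=U^p\,(w/U)^p$ is a smooth map from a neighbourhood of $U$ in $X$ to $Y$.

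Let $\mathcal X$ (respectively $\mathcal Y$) consist of the functions on $M$ which, in every smooth local orthonormal normal frame, are smooth functions of $y$ with values in $X$ (respectively $Y$). Then $U\in\mathcal X\subset C^2(\overline M)$. Since $L$ and $L^{-1}$ commute with $O(n)$, they act fibrewise, independently of the frame. So $L:\mathcal X\to\mathcal Y$ is bijective.

For any $U_1,\dots,U_\ell\in\mathcal X$, the residual $A_\varepsilon w_\varepsilon-w_\varepsilon^p$ is, in every frame, a smooth $Y$-valued function of $(\varepsilon,y)$ near $\varepsilon=0$. Its Taylor coefficients in $\varepsilon$ therefore belong to $\mathcal Y$. Suppose those of order at most $\ell$ vanish, as is the case for $\ell=0$, and let $f$ be the next one. Adding $\varepsilon^{\ell+1}U_{\ell+1}$ to $w_\varepsilon$ changes the residual by
$$
\varepsilon^{\ell+1}LU_{\ell+1}+O(\varepsilon^{\ell+2}).
$$
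So $U_{\ell+1}=-L^{-1}f$ continues the induction. Taylor's theorem and the compactness of $\Lambda$ give the estimate. ∎

## 4. The second variation

Let $\phi$ be the positive first eigenfunction of $L$, normalized in $L^2(B)$. It is radial. For $v\in H$ put
$$
\psi(y)=\int v(y,z)\phi(z)\,dz,\qquad v_-=\psi\phi,\qquad v_+=v-v_-,
$$
and define
$$
q(v)=\int_M\big(|\nabla_zv|^2-pU^{p-1}v^2\big),\qquad h(v)=\int_M|\nabla_yv|^2 .
$$

Parallel transport preserves $\phi$ and $dz$. Hence $\nabla_yv_-=\phi\nabla\psi$ and $\nabla\psi=\int\phi\,\nabla_yv\,dz$. It follows that $v\mapsto v_\pm$ are bounded on $H$, and that $\int\phi\,\nabla_yv_+\,dz=0$. So the splitting is orthogonal for $h$. By the spectral decomposition of $L$ in each fibre, it is also orthogonal in $L^2$ and for $q$, and
$$
q(v_-)=\mu_0\|v_-\|^2,\qquad q(v_+)\ge\mu_1\|v_+\|^2.\tag{4}
$$

We measure errors with the positive form
$$
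E_\varepsilon(v)=-q(v_-)+q(v_+)+\varepsilon^2h(v_-)+\varepsilon^2h(v_+).
$$
Write $D_\varepsilon v=(v,\nabla_zv,\varepsilon\nabla_yv)$. From (4) and $\|\nabla_zv\|^2\le q(v)+C\|v\|^2$ we get
$$
\|D_\varepsilon v\|^2\le CE_\varepsilon(v).\tag{5}
$$
By the definition of $Q_{\varepsilon,w}$,
$$
Q_{\varepsilon,w}(v)=q(v)+\varepsilon^2h(v)+\int_M\langle\Gamma D_\varepsilon v,D_\varepsilon v\rangle,\tag{6}
$$
where $\Gamma$ is the symmetric block diagonal matrix
$$
\Gamma=\operatorname{diag}\Big(pU^{p-1}\big[1-J_\varepsilon(w/U)^{p-1}\big],\ \ (J_\varepsilon-1)I,\ \ J_\varepsilon G_\varepsilon-I\Big).
$$

Fix once and for all $K=1+\|U_1/U\|_\infty$.

**Lemma 2.** *As $\varepsilon\to0$, we have $\varepsilon^k\operatorname{ind}Q_{\varepsilon,w}\to\Theta$, uniformly over all $w$ with $\|w/U-1\|_\infty\le K\varepsilon$.*

*Proof.* Here $\|\Gamma\|_\infty\le C\varepsilon$. By (5) and (6), $Q_{\varepsilon,w}$ lies between the two forms $q+\varepsilon^2h\pm\delta E_\varepsilon$, with $\delta=C\varepsilon$. These forms equal
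$$
(1\pm\delta)E_\varepsilon(v_+)+\int_\Lambda\Big((1\pm\delta)\varepsilon^2|\nabla\psi|^2-(1\mp\delta)|\mu_0|\psi^2\Big).
$$
The first term is positive definite in $v_+$. So their indices are the numbers of eigenvalues of $-\Delta_\Lambda$ below $\frac{1\mp\delta}{1\pm\delta}|\mu_0|\varepsilon^{-2}$. Weyl's law finishes the proof. ∎

Now fix an integer $N>k$. Constants may depend on $N$. Take $w_\varepsilon$ from Lemma 1 with $\ell=6N$. We work with $0<\varepsilon<\varepsilon_N$, where $\varepsilon_N$ will be decreased finitely many times. In particular we may assume $\|w_\varepsilon/U-1\|_\infty\le K\varepsilon\le\frac14$. Define
$$
v^\varepsilon=v_-+\varepsilon v_+,\qquad \widetilde Q_\varepsilon(v)=\varepsilon^{-1}Q_{\varepsilon,w_\varepsilon}(v^\varepsilon).
$$

**Lemma 3 (monotonicity).** *For all $v\in H$ and $0<\varepsilon<\varepsilon_N$,*
$$
\frac{d}{d\varepsilon}\widetilde Q_\varepsilon(v)\ge c\|v\|^2,\qquad\text{where } c=\tfrac12\min(|\mu_0|,\mu_1).
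$$

*Proof.* Put $Z=D_\varepsilon v^\varepsilon$. By (6),
$$
\widetilde Q_\varepsilon(v)=\Big[\varepsilon^{-1}q(v_-)+\varepsilon q(v_+)+\varepsilon h(v_-)+\varepsilon^3h(v_+)\Big]+\varepsilon^{-1}\int_M\langle\Gamma Z,Z\rangle .
$$
Apply $\varepsilon^2\frac d{d\varepsilon}$. The bracket gives
$$
-q(v_-)+\varepsilon^2q(v_+)+\varepsilon^2h(v_-)+3\varepsilon^4h(v_+)\ \ge\ E_\varepsilon(v^\varepsilon).
$$
The last term gives
$$
\int_M\langle(\varepsilon\partial_\varepsilon\Gamma-\Gamma)Z,Z\rangle+2\int_M\langle\Gamma Z,\varepsilon\partial_\varepsilon Z\rangle.\tag{7}
$$

Since $w_\varepsilon/U$ is a polynomial in $\varepsilon$ with bounded coefficients and constant term $1$, both $\Gamma$ and $\varepsilon\partial_\varepsilon\Gamma$ are uniformly $O(\varepsilon)$. Moreover
$$
\varepsilon\partial_\varepsilon Z=D_\varepsilon(\varepsilon v_+)+(0,0,\varepsilon\nabla_yv^\varepsilon),\qquad E_\varepsilon(\varepsilon v_+)\le E_\varepsilon(v^\varepsilon).
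$$
So (5) gives $\|Z\|^2+\|\varepsilon\partial_\varepsilon Z\|^2\le CE_\varepsilon(v^\varepsilon)$, and (7) is at most $C\varepsilon E_\varepsilon(v^\varepsilon)$ in absolute value. When $C\varepsilon\le\frac12$, we conclude from (4) that
$$
\frac{d}{d\varepsilon}\widetilde Q_\varepsilon(v)\ge\frac{E_\varepsilon(v^\varepsilon)}{2\varepsilon^2}\ge\frac{q(v_+)-q(v_-)}2\ge c\|v\|^2 .\qquad\blacksquare
$$

## 5. Inverting the linearized operator

Let $L_\varepsilon=A_\varepsilon-pw_\varepsilon^{p-1}$, with Dirichlet boundary conditions, and let $\|v\|_*=\|v/U\|_\infty$.

**Lemma 4.** *There is a Borel set $\mathcal S_N\subset(0,\varepsilon_N)$ with*
$$
\operatorname{meas}\big((0,r)\setminus\mathcal S_N\big)=O(r^{N-k})\quad\text{as }r\to0,
$$
*such that for $\varepsilon\in\mathcal S_N$ the operator $L_\varepsilon$ is invertible and*
$$
\|L_\varepsilon^{-1}f\|_*\le C\varepsilon^{-2N}\|f\|_\infty\qquad\text{for all }f\in L^\infty(M).
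$$

*Proof.* **The set.** The map $v\mapsto v^\varepsilon$ is an automorphism of $H$ and of $L^2(M)$. So $\widetilde Q_\varepsilon$ is a closed semibounded form on $L^2(M)$, with compactly embedded domain $H$, and it has the same index as $Q_{\varepsilon,w_\varepsilon}$. Let $\nu_1(\varepsilon)\le\nu_2(\varepsilon)\le\cdots$ be its eigenvalues. Integrating Lemma 3 and applying the min–max principle gives
$$
\nu_j(\varepsilon')-\nu_j(\varepsilon)\ge c(\varepsilon'-\varepsilon)\qquad\text{for all } j\ge1,\quad 0<\varepsilon<\varepsilon'<\varepsilon_N.\tag{8}
$$
Define
$$
\mathcal S_N=\{\varepsilon\in(0,\varepsilon_N):\ |\nu_j(\varepsilon)|\ge\varepsilon^N\text{ for all }j\}.
$$
This set is Borel because each $\nu_j$ is monotone.

Let $r$ be small. By (8), the set $\{\varepsilon\in[r/2,r]:|\nu_j(\varepsilon)|<r^N\}$ is an interval of length at most $2r^N/c$. If it is nonempty, then
$$
\nu_j(r/4)<r^N-cr/4<0,
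$$
so $j\le\operatorname{ind}\widetilde Q_{r/4}\le Cr^{-k}$ by Lemma 2. Hence $\operatorname{meas}([r/2,r]\setminus\mathcal S_N)\le Cr^{N-k}$. Summing over $r,r/2,r/4,\dots$ gives the measure estimate.

**The $L^2$ bound.** Let $\varepsilon\in\mathcal S_N$. With $u=v^\varepsilon$, the weak form of $L_\varepsilon u=f$ is
$$
\widetilde Q_\varepsilon(v,\eta)=\varepsilon^{-1}\int_Mf\,\eta^\varepsilon J_\varepsilon\qquad\text{for all }\eta\in H,
$$
where the left side is the associated bilinear form. We have $\|\eta^\varepsilon\|\le\|\eta\|$, and $|\nu_j(\varepsilon)|\ge\varepsilon^N$ for all $j$. So there is a unique solution, and
$$
\|u\|\le\|v\|\le C\varepsilon^{-N-1}\|f\|.
$$

**The pointwise bound.** Let $f$ be bounded. By elliptic regularity $u\in W^{2,s}(\Omega_\varepsilon)$ for all finite $s$, so $g=A_\varepsilon u=f+pw_\varepsilon^{p-1}u$ is bounded. The Dirichlet heat semigroup of $\Omega_\varepsilon$ satisfies $u=e^{\tau\Delta}u+\int_0^\tau e^{t\Delta}g\,dt$. The Gaussian bound therefore gives
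$$
\|u\|_\infty\le\tau^{-m/4}\|u\|_{L^2(\Omega_\varepsilon)}+\tau\|f\|_\infty+\tau p\|w_\varepsilon\|_\infty^{p-1}\|u\|_\infty .
$$
Fix $\tau>0$, independent of $\varepsilon$, so that the last term is at most $\frac12\|u\|_\infty$. By (2) and $N\ge k+1$,
$$
\|u\|_\infty+\|g\|_\infty\le C\big(\varepsilon^{-k/2}\|u\|+\|f\|_\infty\big)\le C\varepsilon^{-2N}\|f\|_\infty .
$$
Finally, $A_\varepsilon(1-|z|^2)=2n+O(\varepsilon)\ge1$. The maximum principle gives
$$
|u|\le\|g\|_\infty(1-|z|^2)\le C\|g\|_\infty\,U.\qquad\blacksquare
$$

## 6. Proof of the theorem

Let $\varepsilon\in\mathcal S_N$. For $w=w_\varepsilon+v$, the equation in (3) becomes
$$
v=L_\varepsilon^{-1}\big(R(v)+w_\varepsilon^p-A_\varepsilon w_\varepsilon\big),\qquad
R(v)=(w_\varepsilon+v)^p-w_\varepsilon^p-pw_\varepsilon^{p-1}v.\tag{9}
$$
We solve it in the complete metric space $\{v:\|v\|_*\le\varepsilon^{3N}\}$.

Put $\rho=w_\varepsilon/U\in[\frac34,\frac54]$ and $\sigma=v/U$, so that $|\sigma|\le\varepsilon^{3N}\le\frac14$. Then
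$$
R(v)=U^p\big[(\rho+\sigma)^p-\rho^p-p\rho^{p-1}\sigma\big].
$$
The bracket vanishes at $\sigma=0$, and its $\sigma$-derivative is $O(\varepsilon^{3N})$. Therefore
$$
\|R(v)-R(v')\|_\infty\le C\varepsilon^{3N}\|v-v'\|_*,\qquad\|R(v)\|_\infty\le C\varepsilon^{6N}.
$$
By Lemmas 1 and 4, the right side of (9) has $\|\cdot\|_*$-norm at most $C\varepsilon^{4N}$ and Lipschitz constant at most $C\varepsilon^N$. If $\varepsilon_N$ is small, it is a contraction of this space into itself.

Let $v$ be the fixed point and $w=w_\varepsilon+v$. Then $w\in H$ and $w\ge U/2$, and by elliptic regularity $w$ is a classical solution of (3). After decreasing $\varepsilon_N$ once more,
$$
\|w/U-1\|_\infty\le\varepsilon\|U_1/U\|_\infty+C\varepsilon^2\le K\varepsilon.\tag{10}
$$
Recall that $K$ does not depend on $N$.

Now let $\mathcal S=\bigcup_{N>k}\mathcal S_N$ and $\bar\varepsilon=\sup_N\varepsilon_N$. For $\varepsilon\in\mathcal S$, take the solution $w$ given by the least $N$ with $\varepsilon\in\mathcal S_N$, and put $u_\varepsilon(x)=\varepsilon^{-2/(p-1)}w(x/\varepsilon)$.

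Item 1 is (10). Item 2 follows from Lemma 4 with any $N>k+\alpha$, since $\mathcal S\supset\mathcal S_N$. Item 3 follows from (10) and Lemma 2. ∎
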